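# Effective bounds and a polylogarithmic count for the triples $(a,b,c)$ for which $a^x+b^y=c^z$ has two solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyazaki and Pink proved that, for coprime integers $a,b,c>1$, the equation $a^x+b^y=c^z$ has at most two solutions in positive integers, apart from one specific case. We prove that it has at most *one* solution as soon as $\max\{a,b,c\}>\exp(P(c)^\kappa)$. Here $P(c)$ is the greatest prime factor of $c$ and $\kappa$ is an effectively computable absolute constant. For a general fixed $c$, only an ineffective finiteness theorem was known. We also prove that at most $(\log N)^\kappa$ triples with $\max\{a,b,c\}\le N$ give more than one solution. This count is best possible apart from the value of $\kappa$.

## 1. Introduction

Let $a,b,c>1$ be pairwise coprime integers, and consider
$$a^x+b^y=c^z \tag{1}$$
in positive integers $x,y,z$. We call $(a,b,c)$ **exceptional** if (1) has at least two solutions. There are infinitely many exceptional triples, since
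$$2+(2^k-1)=2^k+1,\qquad 2^{k+2}+(2^k-1)^2=(2^k+1)^2\qquad(k\ge2). \tag{2}$$
Scott and Styer [SS] conjecture that, up to interchanging $a$ and $b$, the exceptional triples in which no entry is a perfect power are those coming from (2) and twelve others.

### Previous results

Write $\nu_p$ for the $p$-adic valuation and $P(c)$ for the greatest prime factor of $c$.

* Miyazaki and Pink [MP1], completing work of Scott–Styer [SS] and Hu–Le [HL3], proved that (1) has at most two solutions unless $(a,b,c)=(3,5,2)$ or $(5,3,2)$.
* Le and Miyazaki [LM] proved that for each fixed $c$ there are only finitely many exceptional triples. The proof relies on Ridout's theorem and the Subspace Theorem, and gives no bound for $a$ and $b$. They raise the problem of making the result effective.
* Effective versions are known for special $c$. These are the $c$ with $\max\{2^{\nu_2(c)},3^{\nu_3(c)}\}>\sqrt c$ and the Fermat primes [MP2], the value $c=13$ [MP3], and the primes $3\cdot2^r+1$ (Miyazaki, Scott and Styer [MSS]).
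* For some of these values the conjecture is completely proved. They include $c=2,3,5,6,7,13,17,97,257,65537$ and infinitely many $c$ divisible by a dominant power of $2$ or $3$ [Sc, MP2, MP3, MSS].

### New results

There is an effectively computable absolute constant $\kappa\ge1$ for which the following three theorems hold.

**Theorem 1.** *Every exceptional triple satisfies*
$$\max\{a,b,c\}\le\exp\bigl(P(c)^\kappa\bigr).$$
*Moreover, if $p$ is any prime factor of $c$ and $\rho=\dfrac{\log c}{\nu_p(c)\log p}$, then $\max\{a,b,c\}\le\exp\bigl((p\rho)^\kappa\bigr)$.*

This makes the theorem of Le and Miyazaki effective for every $c$. It also allows $c$ to vary, since only its prime factors need to be bounded. The next theorem places no condition on the prime factors of $a$, $b$ or $c$.

**Theorem 2.** *For $N\ge3$, there are at most $(\log N)^\kappa$ exceptional triples with $\max\{a,b,c\}\le N$.*

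By (2), the number of such triples is at least $\log_2N-O(1)$.

The main step towards Theorem 1 is a bound that is uniform in $a$, $b$ and $c$.

**Theorem 3.** *Let $(x,y,z)$ and $(X,Y,Z)$ be distinct solutions of (1) with $z\le Z$. Then*
$$\log c^Z\le\max\{x,y,X,Y\}^\kappa .$$

Again (2) shows that this is best possible apart from the value of $\kappa$.

**Corollary 4.**

1. *For $P\ge2$ there are at most $P^{\kappa^2}$ exceptional triples with $P(c)\le P$, and they can be effectively determined.*
2. *Let $S$ be a finite set of primes and let $\varepsilon>0$. Only finitely many exceptional triples satisfy $\prod_{p\in S}p^{\nu_p(c)}\ge c^\varepsilon$, and they can be effectively determined.*
3. *Let $A,B,k\ge2$ be integers with $\gcd(A,B)=1$. If Pillai's equation $A^x-B^y=k$ has two solutions in positive integers, then $\max\{A,B,k\}\le\exp(P(A)^\kappa)$.*

*Proof.* Part 1 combines Theorems 1 and 2. In part 2, some $p\in S$ has $\rho\le|S|/\varepsilon$. In both parts, any given triple can be tested using (B) below. In part 3, the triple $(k,B,A)$ is exceptional. ∎

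For a general fixed $A$, finiteness in part 3 was proved ineffectively in [MP3]. We do not prove the full Scott–Styer conjecture, and we have not computed $\kappa$.

### Method

Two solutions of (1) give an integral point on a curve. Section 3 shows that the component containing this point passes through the origin. The proof uses monodromy, as in Fried's work on curves with separated variables [Fr].

By coprimality, the integral point is not close to the origin at any place. Skolem [Sk] observed that Runge's method applies to a fixed plane curve in this situation; see Walsh [Wa] for explicit bounds and Levin [Le] for Runge's method in higher dimension. Section 4 proves a version for surfaces on which two coordinates are powers of the same integer, and deduces Theorem 3.

Section 5 deduces Theorem 1 using a $p$-adic idea of Miyazaki and Pink. Section 6 proves Theorem 2 by applying the determinant method of Bombieri and Pila [BP] to functions obtained from a Hensel factorization at the origin.

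## 2. Conventions and quoted results

All implied constants are absolute and effectively computable. For $M\ge2$, the symbol $M^{O(1)}$ denotes a quantity bounded by $M^C$ for such a constant $C$. A prime on a symbol never denotes a derivative.

Let $f$ be a nonzero polynomial in at most three variables with integer coefficients. Write $\|f\|$ for the sum of the absolute values of its coefficients. The **size** of $f$ is $\max\{\deg f,\log\|f\|\}$, where $\deg$ is the total degree. We use three standard facts.

* If $f$ has size at most $M$, every factor of $f$ over $\mathbb Z$ has size $M^{O(1)}$. This is Gelfond's inequality [BG, §1.6].
* A nonzero resultant of two polynomials of size at most $M$ has size $M^{O(1)}$, by expansion of the Sylvester determinant.
* A root of a monic complex polynomial in one variable has modulus at most the sum of the moduli of the coefficients.

We quote two results on linear forms in logarithms.

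**(A)** (Bugeaud [Bu], the case $g=1$.) *Let $p$ be a prime and $E\ge3$ an integer. Let $\alpha_1,\alpha_2>1$ be multiplicatively independent integers congruent to $1$ modulo $p^E$. For positive integers $b_1,b_2$, put $b'=b_1/\log\alpha_2+b_2/\log\alpha_1$. Then*
$$\nu_p(\alpha_1^{b_1}-\alpha_2^{b_2})\le\frac{36.1\log\alpha_1\log\alpha_2}{E^3(\log p)^4}\max\{\log b'+\log(E\log p)+0.4,\ 6E\log p,\ 5\}^2 .$$

Since $\log\alpha_i>E\log p>2$, we have $b'E\log p\le b_1+b_2$. Hence the maximum is $\ll(E\log p)\log(b_1+b_2)$, and
$$E(\log p)^2\,\nu_p(\alpha_1^{b_1}-\alpha_2^{b_2})\ll\log\alpha_1\,\log\alpha_2\,\log^2(b_1+b_2). \tag{3}$$

**(B)** (Hu and Le [HL2]; see also [HL3, Lemma 4.1].) *Every solution of (1) satisfies*
$$\max\{x,y,z\}<6500\,(\log\max\{a,b,c\})^3 .$$

The next lemma is known [HL1, Lemma 3.3]. We recall the proof.

**Lemma 5.** *If $(x,y,z)$ and $(X,Y,Z)$ are distinct solutions of (1), then $xY\ne Xy$.*

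*Proof.* Otherwise $(x,y)=m(x_0,y_0)$ and $(X,Y)=n(x_0,y_0)$ with positive integers $x_0,y_0$ and $m\ne n$, say $m<n$. Put $\alpha=a^{x_0}$ and $\beta=b^{y_0}$. These are coprime and greater than $1$. By Zsigmondy's theorem, $\alpha^n+\beta^n$ has a prime factor that does not divide $\alpha^m+\beta^m$. This is impossible, because both numbers are powers of $c$. ∎

## 3. The curve passes through the origin

**Lemma 6.** *Let $p,q,p',q'$ be positive integers with $pq'\ne p'q$, and let $\lambda\in\mathbb C^*$. Suppose that some irreducible component of the plane curve*
$$s^p(1-s)^q=\lambda\,s'^{\,p'}(1-s')^{q'} \tag{4}$$
*does not contain the point $(s,s')=(1,0)$. Then $(p,q)=(q',p')$ and $\lambda=1$.*

*Proof.* Write (4) as $\beta(s)=\beta'(s')$, and put $n=p+q$, $n'=p'+q'$. The only critical point of $\beta$ in $\mathbb C\setminus\{0,1\}$ is $p/n$. It is simple, with critical value $w=p^pq^q/n^n$. The corresponding critical value of $\beta'$ is $w'=\lambda\, p'^{\,p'}q'^{\,q'}/n'^{\,n'}$.

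Choose a base point close to $0$ in $\mathbb C\setminus\{0,w,w'\}$, and let $\Omega,\Omega'$ be the fibres of $\beta,\beta'$ above it. The fundamental group acts transitively on $\Omega$ and on $\Omega'$. The irreducible components of (4) correspond to its orbits on $\Omega\times\Omega'$.

Write $\Omega=\Omega_0\sqcup\Omega_1$, where $\Omega_0$ consists of the $p$ points near $0$ and $\Omega_1$ of the $q$ points near $1$. Write $\Omega'=\Omega'_0\sqcup\Omega'_1$ in the same way. Choose a standard system of generating loops, containing a small loop $\sigma$ around $0$ and a loop $\tau$ around $w$. They act as follows.

* The loop $\sigma$ permutes each of $\Omega_0,\Omega_1,\Omega_0',\Omega_1'$ cyclically.
* The loop $\tau$ acts on $\Omega$ as a transposition $(\omega_0\ \omega_1)$. By transitivity we may take $\omega_i\in\Omega_i$.
* If $w\ne w'$, then $\tau$ acts trivially on $\Omega'$. If $w=w'$, it acts as a transposition $(\omega'_0\ \omega'_1)$ with $\omega_i'\in\Omega_i'$.

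Let $O$ be the orbit of a component that does not contain $(1,0)$. Letting the base point tend to $0$ shows that
$$O\cap(\Omega_1\times\Omega'_0)=\varnothing. \tag{5}$$
The projections $O\to\Omega$ and $O\to\Omega'$ are surjective, and each has fibres of constant cardinality.

The set $O_0=O\cap(\Omega\times\Omega_0')$ is nonempty, is stable under $\sigma$, and lies in $\Omega_0\times\Omega_0'$. So it contains a pair $(\omega_0,\omega')$. For any such pair, $\tau$ must move $\omega'$, since otherwise $(\omega_1,\omega')\in O$, contrary to (5). Hence $w=w'$ and $\omega'=\omega_0'$.

Thus $O_0$ contains exactly one pair with first coordinate $\omega_0$. Applying $\sigma$ gives $|O_0|=p$, and so $|O|=n'p/p'$.

In the same way, $O_1=O\cap(\Omega_1\times\Omega')$ lies in $\Omega_1\times\Omega_1'$, and its only pair with second coordinate $\omega_1'$ is $(\omega_1,\omega_1')$. So $|O_1|=q'$ and $|O|=nq'/q$. Comparing the two expressions for $|O|$ gives
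$$n'pq=np'q'. \tag{6}$$

The element $\pi=\sigma\tau$ acts as an $n$-cycle on $\Omega$ and as an $n'$-cycle on $\Omega'$. Now $\omega_0'$ is the only $\omega'\in\Omega'$ such that
$$(\omega_0,\omega')\in O\quad\text{and}\quad(\omega_1,\omega')\notin O.$$
Indeed, no point fixed by $\tau$ has this property, and $\omega_1'$ does not have it because $(\omega_1,\omega_1')\in O$. Since $\pi^n$ preserves $O$ and acts trivially on $\Omega$, it fixes $\omega'_0$. Hence $n'\mid n$.

Similarly, $\omega_1$ is the only $\omega\in\Omega$ with $(\omega,\omega_1')\in O$ and $(\omega,\omega_0')\notin O$. Hence $n\mid n'$.

So $p+q=p'+q'$, and $pq=p'q'$ by (6). Therefore $\{p,q\}=\{p',q'\}$. As $pq'\ne p'q$, we get $(p,q)=(q',p')$. Finally, $w=w'$ gives $\lambda=1$. ∎

**Lemma 7.** *Let $a,b\ge2$ be coprime integers. Let $x,y,X,Y,k,l,\gamma,\gamma',t$ be positive integers with $xY\ne Xy$. Suppose that $(a,b,t)$ lies on the variety in $\mathbb C^3$ defined by*
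$$A^x+B^y=\gamma T^l,\qquad A^X+B^Y=\gamma'T^k. \tag{7}$$
*Then every irreducible component $C$ of (7) that contains $(a,b,t)$ also contains $(0,0,0)$.*

*Proof.* On (7) we have $(\gamma T^l-A^x)^Y=(\gamma'T^k-A^X)^y$. Since $xY\ne Xy$, each value of $T$ gives only finitely many points. Also $\dim C\ge1$, because (7) consists of two equations in three variables. So $C$ is a curve on which $T$ is nonconstant. None of $A,B,T$ vanishes identically on $C$.

Let $\widetilde C$ be the smooth projective model of $C$. It suffices to find a point of $\widetilde C$ at which $A,B,T$ all have positive order. Put $u=a^x+b^y$ and $v=a^X+b^Y$.

*Case 1: $k/l$ equals $X/x$ or $Y/y$.* After interchanging $A$ and $B$, and interchanging the two equations, if necessary, we may assume that $k/l=X/x>Y/y$. Write $(l,k)=h(l_0,k_0)$ and $(x,X)=\xi(l_0,k_0)$ with $\gcd(l_0,k_0)=1$. Put $R=A^\xi/T^h$. Then
$$B^y=T^l(\gamma-R^{l_0}),\qquad B^Y=T^k(\gamma'-R^{k_0}).$$
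If $R$ were constant, then $T^{ky-lY}$ would be constant, which is false. So $R$ takes every value on $\widetilde C$.

Suppose that some $\theta\in\mathbb C$ satisfies $\theta^{l_0}=\gamma$ and $\theta^{k_0}\ne\gamma'$. At a point where $R=\theta$ we have
$$y\operatorname{ord}B>l\operatorname{ord}T,\qquad Y\operatorname{ord}B=k\operatorname{ord}T,\qquad\xi\operatorname{ord}A=h\operatorname{ord}T .$$
Since $ky>lY$, all three orders are positive, as required.

If there is no such $\theta$, then all $l_0$-th roots of $\gamma$ have the same $k_0$-th power $\gamma'$. This forces $l_0=1$ and $\gamma'=\gamma^{k_0}$. But then
$$v=u^{k_0}\ge a^{k_0x}+b^{k_0y}>a^X+b^Y=v,$$
a contradiction.

*Case 2: $X/x$, $Y/y$ and $k/l$ are distinct.* Rename $A,B,T$ in a suitable order as $U_1,U_2,U_3$, so that (7) becomes
$$\alpha_1U_1^{m_1}+\alpha_2U_2^{m_2}=\alpha_3U_3^{m_3},\qquad\alpha'_1U_1^{n_1}+\alpha'_2U_2^{n_2}=\alpha'_3U_3^{n_3},$$
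and the ratios $r_i=n_i/m_i$ satisfy $r_1>r_3>r_2$. The coefficients attached to $T$ are $\pm\gamma$ and $\pm\gamma'$. The others are $\pm1$. The integers
$$D_1=n_3m_2-n_2m_3,\qquad D_2=n_1m_3-n_3m_1,\qquad D_3=n_1m_2-n_2m_1$$
are positive. Put
$$p=n_1D_1,\quad q=n_2D_2,\quad p'=m_1D_1,\quad q'=m_2D_2 .$$
Then $p+q=n_3D_3$ and $p'+q'=m_3D_3$. Also $p/p'=r_1\ne r_2=q/q'$. Define
$$s=\frac{\alpha_1U_1^{m_1}}{\alpha_3U_3^{m_3}},\qquad s'=\frac{\alpha'_1U_1^{n_1}}{\alpha'_3U_3^{n_3}}.$$
Both $s^p(1-s)^q$ and $s'^{\,p'}(1-s')^{q'}$ are constant multiples of
$$U_1^{m_1n_1D_1}\,U_2^{m_2n_2D_2}\,U_3^{-m_3n_3D_3}.$$
So (4) holds on $\widetilde C$, with $|\lambda|=(\gamma^k/\gamma'^{\,l})^{\pm D_i}$, where $i$ is the index with $U_i=T$.

If $s$ and $s'$ were both constant, then $U_1$ and $U_3$ would be constant because $D_2\ne0$. Then $U_2$ would be constant too, which is impossible. Hence $(s,s')$ maps $\widetilde C$ onto the closure in $\mathbb P^1\times\mathbb P^1$ of a component of (4).

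Suppose that this component contains $(1,0)$. At a point of $\widetilde C$ above $(1,0)$, the orders $o_i=\operatorname{ord}U_i$ satisfy
$$m_1o_1=m_3o_3,\qquad n_1o_1>n_3o_3,\qquad n_2o_2=n_3o_3 .$$
The first two relations give $D_2o_3>0$. So all $o_i$ are positive, as required.

Otherwise Lemma 6 gives $(p,q)=(q',p')$ and $\lambda=1$. Then $r_1r_2=1$, $r_3=1$ and $\gamma^k=\gamma'^{\,l}$. In particular $v=u^{k/l}$. We show that this is impossible, interchanging $a$ and $b$ where necessary.

* If $k=l$, then $u=v$, and we may assume that $X=rx$ and $y=rY$ with $r>1$. Thus $(a^x)^r-a^x=(b^Y)^r-b^Y$. The function $\theta\mapsto\theta^r-\theta$ is strictly increasing for $\theta\ge1$. So $a^x=b^Y$, contradicting coprimality.
* If $k\ne l$, we may assume that $X=x$ and $Y/y=l/k$. Then $v-u=b^Y-b^y$ has the sign of $l-k$. But $v-u=u^{k/l}-u$ has the sign of $k-l$. ∎

We now eliminate $B$. Given positive integers $x,y,X,Y$ with $xY\ne Xy$, put $y_0=y/\gcd(y,Y)$ and $Y_0=Y/\gcd(y,Y)$, and define
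$$\Phi(W,U,V)=\pm\Bigl((U-W^x)^{Y_0}-(V-W^X)^{y_0}\Bigr).$$
Since $xY_0\ne Xy_0$, we can choose the sign so that $\Phi$ is monic in $W$. The polynomial $\Phi$ is irreducible, because it is obtained from the irreducible binomial $\pm(U^{Y_0}-V^{y_0})$ by an automorphism of $\mathbb Z[W,U,V]$. Its size is at most $\max\{x,y,X,Y\}^2$. Moreover,
$$\Phi(A,\,A^x+B^y,\,A^X+B^Y)=0,\qquad\Phi(W,0,0)=W^i(W^j\pm1)\ \text{ for some } i,j\ge1. \tag{8}$$

**Lemma 8.** *Under the hypotheses of Lemma 7, the polynomial $\Phi(W,\gamma T^l,\gamma'T^k)$ has an irreducible factor $f\in\mathbb Z[W,T]$, monic in $W$, with $f(a,t)=f(0,0)=0$.*

*Proof.* The polynomial is a product of irreducible elements of $\mathbb Z[W,T]$ that are monic in $W$. Let $C$ be a component as in Lemma 7. By (8), the product vanishes on $C$ when $W=A$. Since $C$ is irreducible, one of the factors vanishes on $C$. It therefore vanishes at $(a,t)$ and at $(0,0)$. ∎

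## 4. Runge's method and the proof of Theorem 3

The case $r=1$ of the following proposition is a quantitative form of a special case of Skolem's theorem [Sk, Wa]. We need both $r=1$ and $r=2$, and prove them together.

**Proposition 9.** *Let $r\in\{1,2\}$, let $M\ge2$ be an integer, and write $\mathbf U=(U_1,\dots,U_r)$. Let $f\in\mathbb Z[W,\mathbf U]$ be irreducible, monic in $W$ and of size at most $M$, with $f(0,\mathbf 0)=0$. Let $c\ge2$ and $z_1,\dots,z_r\ge1$ be integers with $\max z_i\le M\min z_i$, and put $\mathbf u=(c^{z_1},\dots,c^{z_r})$.*

*If $f(a,\mathbf u)=0$ for some integer $a$ coprime to $c$, then $R(\mathbf u)=0$ for some nonzero $R\in\mathbb Z[\mathbf U]$ of size $M^{O(1)}$.*

*Proof.* Let $d=\deg_Wf$, so that $1\le d\le M$. We may assume that $z_r=\max z_i$. Put $v=c^{z_r}$. Then
$$|a|\le e^Mv^M. \tag{9}$$

Give the monomial $\mathbf U^{\mathbf j}$ the *weight* $(j_1z_1+\dots+j_rz_r)/z_r$. Let $n$ be a positive integer. A monomial of weight less than $n$ has value less than $v^n$ at $\mathbf u$. A monomial of weight at least $n$ has value divisible by $v^n$. If $\mu(n)$ is the number of monomials of weight less than $n$, then $1\le\mu(n)\le(nM)^2$.

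Put $h=M^2+1$. There is a positive integer $n\le100M^2h$ with
$$d\,\mu(n)>(d-1)\,\mu(n+h). \tag{10}$$
This is trivial if $d=1$. If $d>1$ and (10) failed for $n=h,2h,\dots,Ih$ with $I=100M^2$, we would have
$$2^{100M}\le(1+1/M)^I\le\mu((I+1)h)\le(202M^5)^2,$$
which is false. Fix such an $n$.

Let $\mathfrak a$ be the ideal of $\mathbb Z[W,\mathbf U]$ generated by $f$ and by all monomials $\mathbf U^{\mathbf j}$ of weight at least $n+h$. The quotient $\mathbb Z[W,\mathbf U]/\mathfrak a$ is a free $\mathbb Z$-module of rank $K=d\,\mu(n+h)\le M^{O(1)}$. A basis consists of the $W^i\mathbf U^{\mathbf j}$ with $0\le i<d$ and $\mathbf U^{\mathbf j}$ of weight less than $n+h$.

Let $\Theta$ be the matrix of multiplication by $W$ in this basis. Its entries are integers of modulus at most $e^M$. Order the monomials $\mathbf U^{\mathbf j}$ by increasing weight. Then $\Theta$ is block triangular with $\mu(n+h)$ diagonal blocks, each equal to the companion matrix of $f(W,\mathbf 0)$.

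Since $f(0,\mathbf 0)=0$, the eigenvalue $0$ of $\Theta$ has algebraic multiplicity at least $\mu(n+h)$. Hence
$$\operatorname{rank}\Theta^K\le(d-1)\,\mu(n+h).$$
By (10), the $d\,\mu(n)$ columns of $\Theta^K$ for which $\mathbf U^{\mathbf j}$ has weight less than $n$ are linearly dependent. The entries of $\Theta^K$ have modulus at most $(Ke^M)^K$. So Cramer's rule gives a nontrivial relation between these columns with integer coefficients of modulus at most $\exp(M^{O(1)})$.

In other words, there is a nonzero $F\in\mathbb Z[W,\mathbf U]$ of size $M^{O(1)}$ such that:

* $\deg_WF<d$;
* $F$ involves only monomials $\mathbf U^{\mathbf j}$ of weight less than $n$;
* $W^KF\in\mathfrak a$.

Evaluating at $(a,\mathbf u)$ gives $v^{n+h}\mid a^KF(a,\mathbf u)$. Since $\gcd(a,c)=1$,
$$v^{n+h}\mid F(a,\mathbf u).$$
On the other hand, (9) gives
$$|F(a,\mathbf u)|\le\|F\|\,(e^Mv^M)^M\,v^n\le\exp(M^{O(1)})\,v^{n+h-1}.$$

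If $F(a,\mathbf u)\ne0$, it follows that $\log v\le M^{O(1)}$, and we take $R=U_r-v$.

If $F(a,\mathbf u)=0$, we take $R=\operatorname{Res}_W(f,F)$. It is nonzero, because $f$ is irreducible over $\mathbb Q(\mathbf U)$ and $\deg_WF<d$. It vanishes at $\mathbf u$ and has size $M^{O(1)}$. ∎

**Proof of Theorem 3.** Put $L=\max\{x,y,X,Y\}$, $u=c^z$ and $v=c^Z$. By Lemma 5, $xY\ne Xy$; in particular $L\ge2$. Also $v=a^X+b^Y\le(a^x+b^y)^L=u^L$, so $z\le Z\le Lz$.

By (8), $\Phi(a,u,v)=0$ and $\Phi(0,0,0)=0$. Proposition 9 with $r=2$ gives a nonzero $R\in\mathbb Z[U,V]$ of size $L^{O(1)}$ with $R(u,v)=0$.

Among the monomials occurring in $R$, choose one whose value at $(u,v)$ is largest. Since $R(u,v)=0$, another monomial occurring in $R$ has a value at least $1/\|R\|$ times as large. Taking their quotient, we obtain integers $(k,l)\ne(0,0)$ such that, with $\epsilon=kz-lZ$,
$$|k|,\,|l|\le L^{O(1)},\qquad|\epsilon|\log c\le L^{O(1)}. \tag{11}$$

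If $kl\le0$, then $z\le|\epsilon|$. So $\log v\le L\log u\le L^{O(1)}$ and we are done. Otherwise, after changing signs and dividing by a common factor, we may assume that $k,l$ are positive and coprime. Put
$$j=\min\{\lfloor z/l\rfloor,\lfloor Z/k\rfloor\},\qquad t=c^j,\qquad\gamma=c^{z-lj},\qquad\gamma'=c^{Z-kj}.$$
Then $u=\gamma t^l$ and $v=\gamma't^k$. We claim that
$$\log\gamma,\ \log\gamma'\le L^{O(1)}. \tag{12}$$
If $\epsilon=0$, then $z/l=Z/k$ is an integer and $\gamma=\gamma'=1$. If $\epsilon\ne0$, then $\log c\le L^{O(1)}$ by (11). Since $|z/l-Z/k|=|\epsilon|/(kl)$, we also have $z-lj<l+|\epsilon|$ and $Z-kj<k+|\epsilon|$. This proves (12).

If $j=0$, then $v=\gamma'$ and we are done. Suppose that $j\ge1$. Lemma 8 gives an irreducible $f\in\mathbb Z[W,T]$, monic in $W$, with $f(a,t)=f(0,0)=0$. By (11) and (12), its size is $L^{O(1)}$.

By Proposition 9 with $r=1$, the positive integer $t$ is a root of a nonzero integer polynomial of size $L^{O(1)}$. Hence $\log t\le L^{O(1)}$, and
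$$\log v=\log\gamma'+k\log t\le L^{O(1)}. \qquad∎$$

## 5. Proof of Theorem 1

We bound $x,y,X,Y$ by the $p$-adic argument of Miyazaki and Pink ([MP2], [MP3, Lemma 4.8]), keeping track of the dependence on $c$.

Let $(x,y,z)$ and $(X,Y,Z)$ be distinct solutions with $z\le Z$. Put $L=\max\{x,y,X,Y\}$ and $\Delta=|xY-Xy|$. By Lemma 5, $L\ge2$ and $1\le\Delta\le L^2$. Let $p$ be a prime factor of $c$ and let $m=\nu_p(c)$, so that $\log c=\rho\, m\log p$. Put
$$g=2p^2(p-1),\qquad E=\min\{\nu_p(a^g-1),\,\nu_p(b^g-1)\}.$$
Euler's theorem gives $E\ge3$.

Modulo $c^z$ we have $a^{2x}\equiv b^{2y}$ and $a^{2X}\equiv b^{2Y}$. Therefore $a^{2\Delta}\equiv b^{2\Delta}\equiv1\pmod{c^z}$. We also have $\nu_p(a^{g\Delta}-1)=\nu_p(a^g-1)+\nu_p(\Delta)$, and likewise for $b$. Hence
$$mz\le E+\nu_p(\Delta)\ll E\log L .$$

Since $g$ is even, $c^Z=a^X+b^Y$ divides $a^{gX}-b^{gY}$. So $mZ\le\nu_p(a^{gX}-b^{gY})$. Multiplying these two bounds and applying (3) with $(\alpha_1,\alpha_2,b_1,b_2)=(a^g,b^g,X,Y)$ gives
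$$\log c^z\,\log c^Z=\rho^2(mz)(mZ)(\log p)^2\ll\rho^2g^2\log a\,\log b\,(\log L)^3 .$$

On the other hand, $a^x,b^y<c^z$ and $a^X,b^Y<c^Z$. So
$$\log c^z\,\log c^Z>\max\{xY,Xy\}\log a\,\log b\ge L\log a\,\log b .$$
Thus $L\ll p^6\rho^2(\log L)^3$, which gives $L\le(p\rho)^{O(1)}$. By Theorem 3,
$$\log\max\{a,b,c\}\le\log c^Z\le(p\rho)^{O(1)}.$$
This is the second assertion of the theorem.

For the first assertion, choose $p$ so that $p^{\nu_p(c)}$ is largest. Then $\rho$ is at most the number of distinct prime factors of $c$, which is at most $P(c)$. Hence $p\rho\le P(c)^2$. ∎

## 6. Counting exceptional triples

**Proposition 10.** *Let $M\ge2$ be an integer. Let $f\in\mathbb Z[W,T]$ be irreducible, monic in $W$ and of size at most $M$. Assume that:*

(i) *$f(W,0)=W^mg(W)$, where $m\ge1$ and every root of $g$ is a root of unity;*

(ii) *for some $r\in(0,1)$, we have $f(w,t)\ne0$ for all complex $w,t$ with $|w|=r$ and $|t|\le1/M$.*

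*Then there are at most $M^{O(1)}$ pairs of coprime integers $(a,c)$ with $f(a,c)=0$ and $2\le c\le e^M$.*

*Proof.* Let $\mathcal S$ be the set of these pairs, and let $d=\deg_Wf$.

*Step 1: functions that take integer values on $\mathcal S$.* By (i), $g(0)=\pm1$. So $W^m$ and $g$ generate the unit ideal of $\mathbb Z[W]$. Hensel's lemma gives a factorization $f=f_0f_1$ in $\mathbb Z[[T]][W]$, with $f_0,f_1$ monic in $W$ and
$$f_0\equiv W^m,\qquad f_1\equiv g\pmod T .$$
Such a factorization is unique even over $\mathbb C[[T]]$. Write
$$f_1=\sum_{i\ge0}g_i(W)\,T^i,\qquad g_i\in\mathbb Z[W],\quad g_0=g,\quad\deg g_i\le d-m<d .$$
For $j\ge1$ define
$$\varphi_j(W,T)=T^{-j}\sum_{i=0}^{j-1}g_i(W)\,T^i .$$

Let $(a,c)\in\mathcal S$. Consider the homomorphism $\mathbb Z[[T]][W]\to\mathbb Z/c^j\mathbb Z$ given by $W\mapsto a$, $T\mapsto c$. It sends $f$ to $0$. It sends $f_0$ to a unit, because $\gcd(a,c)=1$. So it sends $f_1$ to $0$, which means that
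$$\varphi_j(a,c)\in\mathbb Z\qquad\text{for all }(a,c)\in\mathcal S\text{ and }j\ge1. \tag{13}$$

*Step 2: growth of these functions.* By (i), (ii) and the argument principle, $f(W,t)$ has exactly $m$ roots in $|W|<r$ for every $t$ in a neighbourhood of the disc $|t|\le1/M$. Form the two monic polynomials whose roots are the roots inside and outside this circle. Their coefficients are holomorphic in $t$. By uniqueness, their Taylor expansions are $f_0$ and $f_1$.

For $|t|\le1/M$, all roots of $f(W,t)$ have modulus at most $e^M$. By Cauchy's inequality, the coefficients of $g_i$ therefore have modulus at most $(1+e^M)^MM^i$.

If $f(w,t)=0$ and $1\le|t|\le2e^M$, then $|w|\le e^M(2e^M)^M$. Hence there is a number $Q\ge1$, independent of $j$ and with $\log Q\le M^{O(1)}$, such that
$$|\varphi_j(w,t)|\le QM^j\qquad\text{whenever }f(w,t)=0\text{ and }1\le|t|\le2e^M. \tag{14}$$
Put $\eta=(4M)^{-2}$, and fix a positive integer $n\le M^{O(1)}$ with $2^{n-1}>QM$.

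*Step 3: a partition of $\mathcal S$.* Let $\Sigma\subset\mathbb C$ consist of $0$ and the zeros of the discriminant of $f$ with respect to $W$. This discriminant is nonzero, so $|\Sigma|\le M^{O(1)}$.

For $(a,c)\in\mathcal S$, let $\delta(c)$ be the distance from $c$ to $\Sigma$. Then $\delta(c)\le c\le e^M$. At most $4d|\Sigma|$ pairs have $\delta(c)<2$, and we discard them.

Group the remaining pairs according to a nearest point of $\Sigma$ to $c$, and according to the integer $h\in[1,2M]$ with $2^h\le\delta(c)<2^{h+1}$. Put $\varrho=2^{h-1}$. Within one group, the values of $c$ lie in an interval of length $8\varrho$. Cut this interval into $8/\eta$ intervals of length $\eta\varrho$, and subdivide the group accordingly.

In each nonempty part choose one value $c_0$ of $c$. The disc $|t-c_0|<2\varrho$ does not meet $\Sigma$. So on this disc the roots of $f(W,t)$ are given by $d$ holomorphic functions. Subdivide the part once more, according to which of these functions takes the value $a$ at $c$.

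We obtain $M^{O(1)}$ classes. Each class has a centre $c_0$, a radius $\varrho\ge1$ and a holomorphic root $w(t)$, and all its pairs satisfy
$$|c-c_0|\le\eta\varrho,\qquad a=w(c).$$
Since $2\varrho\le\delta(c_0)\le c_0$, we have $1\le|t|\le2e^M$ on the disc $|t-c_0|\le\varrho$.

*Step 4: each class is small.* Fix a class and put
$$\psi_j(\zeta)=\varphi_j\bigl(w(c_0+\varrho\zeta),\,c_0+\varrho\zeta\bigr)\qquad(1\le j\le n).$$
These functions are holomorphic on a neighbourhood of $|\zeta|\le1$. By (14), they are bounded by $QM^n$ for $|\zeta|\le1$.

Take any $n$ pairs $(a_i,c_i)$ in the class. Put $\zeta_i=(c_i-c_0)/\varrho$, so that $|\zeta_i|\le\eta$. Consider
$$D(\lambda)=\det\bigl(\psi_j(\lambda\zeta_i)\bigr)_{1\le i,j\le n}.$$
This function is holomorphic for $|\lambda|\le1/\eta$, and is bounded there by $(nQM^n)^n$.

Expand each row in its Taylor series. Terms in which two rows have the same Taylor order vanish, because those rows are proportional. So $D$ vanishes to order at least $n(n-1)/2$ at $\lambda=0$. Schwarz's lemma gives
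$$|D(1)|\le\eta^{n(n-1)/2}(nQM^n)^n=\Bigl(\frac{nQM}{4^{n-1}}\Bigr)^n<1,$$
where we used $n\le2^{n-1}$ and $QM<2^{n-1}$. But $D(1)=\det(\varphi_j(a_i,c_i))$ is an integer by (13). So $D(1)=0$.

It follows that the vectors $(\varphi_1(a,c),\dots,\varphi_n(a,c))$, for $(a,c)$ in the class, do not span $\mathbb Q^n$. Hence some combination
$$\varphi=\lambda_1\varphi_1+\dots+\lambda_J\varphi_J,\qquad\lambda_j\in\mathbb Q,\quad\lambda_J\ne0,\quad J\le n,$$
vanishes on the whole class.

The polynomial $T^J\varphi$ is congruent to $\lambda_Jg$ modulo $T$, so it is nonzero. Its degree in $W$ is less than $d$, so it has no factor in common with $f$. Its total degree is at most $M+n$. By Bézout's theorem, the class has at most $M(M+n)$ elements.

Summing over the classes gives $|\mathcal S|\le M^{O(1)}$. ∎

**Proof of Theorem 2.** Put $K=\lceil6500(\log N)^3\rceil$. By (B) and Lemma 5, an exceptional triple with $\max\{a,b,c\}\le N$ has two solutions $(x,y,z)$ and $(X,Y,Z)$ with all entries at most $K$ and $xY\ne Xy$. There are at most $K^6$ such sextuples. Fix one of them, and put
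$$\Psi(W,T)=\Phi(W,T^z,T^Z).$$

Apply Lemma 8 with $\gamma=\gamma'=1$ and $(l,k,t)=(z,Z,c)$. It shows that $(a,c)$ is a zero of an irreducible factor $f$ of $\Psi$ that is monic in $W$ and satisfies $f(0,0)=0$. There are at most $K^2$ such factors, each of size $K^{O(1)}$. The pair $(a,c)$ and the exponents determine $b$. So it suffices to show that each such $f$ satisfies the hypotheses of Proposition 10 for some $M\le K^{O(1)}$ with $e^M\ge N$.

Hypothesis (i) holds by (8), because $f(W,0)$ divides $W^i(W^j\pm1)$ and vanishes at $0$.

For (ii), take $r=2^{-1/K}$. Suppose that $\Psi(w,t)=0$ with $|w|=r$ and $|t|\le1/(16K^2)$. Then $|w^x|,|w^X|\ge1/2$, so $t^z/w^x$ and $t^Z/w^X$ have modulus at most $1/(8K^2)$. From $(t^z-w^x)^Y=(t^Z-w^X)^y$ we get
$$(xY-Xy)\log|w|=y\log\Bigl|1-\frac{t^Z}{w^X}\Bigr|-Y\log\Bigl|1-\frac{t^z}{w^x}\Bigr| .$$
The left side has modulus at least $(\log2)/K$. Since $\bigl|\log|1-\zeta|\bigr|\le2|\zeta|$ for $|\zeta|\le1/2$, the right side has modulus at most $1/(2K)$. This is a contradiction. So (ii) holds whenever $M\ge16K^2$.

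Choose $M\le K^{O(1)}$ at least as large as both $16K^2$ and the size of $f$. Then $e^M\ge N$. By Proposition 10, the number of exceptional triples with $\max\{a,b,c\}\le N$ is at most
$$K^6\cdot K^2\cdot M^{O(1)}\le(\log N)^{O(1)}. \qquad∎$$
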